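# Perturbation theory to all orders for bright quantum solitons in harmonic confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ attractively interacting bosons in a one-dimensional harmonic trap of rescaled frequency $\gamma$. Holdaway, Weiss and Gardiner obtained the first-order trap correction to the internal ground state energy. We prove that the perturbation series is valid to every order, uniformly in the atom number: the error made by dropping the terms of order $\gamma^{2n}$ and higher is at most $NC^n(2n)!\,\gamma^{2n}$, with $C$ independent of $N$. Optimal truncation therefore gives the energy per atom with exponentially small error. For every $N$ the series diverges, the factor $(2n)!$ cannot be improved, and Borel summation recovers the exact energy. The second-order coefficient is $-[4\pi^2+24\zeta(3)+2\pi^4/15]N$ up to a logarithmic correction. The proofs use a variational state in which each spacing between neighboring atoms is rescaled separately.

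## I. Introduction

Bright matter-wave solitons are self-bound clouds of attractive atoms in a waveguide [1]. Without axial confinement they are described by the Lieb-Liniger model [2], whose $N$-body bound state was found by McGuire [3]. Experiments usually include an axial trap. If it is harmonic the center of mass still separates, but the internal problem has been solved exactly only for two atoms [4].

Holdaway, Weiss and Gardiner [5] derived the first-order shift of the internal energy for arbitrary $N$ and used it in a one-parameter variational calculation. Castin [6] obtained internal correlations of the free soliton, and its response to a weak trap to leading order in $N$. Trapped gases have also been studied numerically, both directly [7] and with pair-correlated trial functions [8]. None of these works bounds the error of the expansion in the trap strength.

Such a bound does not follow from ordinary perturbation theory. In soliton units the trap energy is of order $N\gamma^2$, whereas the internal excitation gap is of order one. For a large soliton the perturbation can thus far exceed the gap even when $\gamma\ll1$. Existing all-order results concern other situations. Expansions in $1/N$ have been proved for a fixed trap and bounded interactions of positive type [9]. Borel summability is known for the anharmonic oscillator [10] and for the Zeeman effect at fixed electron number [11].

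Here we control the weak-trap expansion at all orders and for all atom numbers simultaneously. We start from the known fact that the spacings between neighboring atoms in McGuire's state are independent exponential random variables [12,13]. Rescaling each spacing separately removes the extensive part of the perturbation. A change of variables with this purpose is familiar from quantum lattice systems [14]. We also use Agmon's weighted estimates [15], and the Ramis-Sibuya principle that exponentially small differences produce factorial remainder bounds [16].

Section II fixes the units and introduces the spacings as coordinates. Section III develops the variational method and uses it to construct analytic approximations to the energy. Section IV gives the main results, Theorems 1–3, and Sec. V summarizes them. The longer derivations are in the appendices.

## II. Preliminaries

### A. System overview and rescaling

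In the soliton units of Ref. [5], the Hamiltonian of $N\ge2$ bosons is

$$
H=\sum_{k=1}^N\Big(-\frac12\frac{\partial^2}{\partial x_k^2}+\frac{\gamma^2x_k^2}{2}\Big)-\frac1{N-1}\sum_{j<k}\delta(x_k-x_j).\tag{1}
$$

The center of mass contributes $\gamma/2$ to the ground state energy. We write $E(\gamma)$ for the rest, which is the lowest eigenvalue of the relative Hamiltonian $H_{\rm R}$. We also set

$$g=\gamma^2,\qquad \ell=1+\ln N.$$

The letters $c$ and $C$ denote positive constants that may change from line to line. They never depend on $N$, $\gamma$, the order $n$, or the cutoff $L$ introduced below.

### B. Known exact results

At $\gamma=0$ the relative ground state and its energy are [3]

$$
\psi_{\rm G}\propto\exp\Big(-\sum_{j<k}\frac{|x_k-x_j|}{2(N-1)}\Big),\qquad E_{\rm G}=-\frac{N(N+1)}{24(N-1)}.\tag{2}
$$

The first-order correction is $a_1\gamma^2$, where [5]

$$
a_1=\frac{(N-1)^2}{N}\sum_{k=1}^{N-1}\frac1{k^2}.\tag{3}
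$$

### C. Spacings as coordinates

Bose symmetry lets us order the atoms and use the spacings $y_k=x_{k+1}-x_k\ge0$, with $1\le k\le N-1$. Let $A$ be the matrix with $2$ on the diagonal and $-1$ on the adjacent diagonals. Its inverse $G$ has entries $G_{kl}=k(N-l)/N$ for $k\le l$. These matrices define a pair of dual norms,

$$
|b|_A^2=\bar b\cdot Ab=\sum_{k=1}^N|b_k-b_{k-1}|^2,\qquad |b|_G^2=\bar b\cdot Gb,
$$

where $b_0=b_N=0$. A dot denotes the bilinear scalar product. Other products and quotients of vectors are taken componentwise.

Put $s_k=(N-1)/[k(N-k)]$ and $\beta_k=1/(2s_k)$. The quadratic form of $H_{\rm R}-E_{\rm G}$ is then

$$
\int dy\,\Big[\tfrac12|(\partial_y+\beta)\Psi|_A^2+\tfrac g2|y|_G^2|\Psi|^2\Big].\tag{4}
$$

To see this, expand the square and use $(A\beta)_k=1/(N-1)$. The cross term is $-\frac1{2(N-1)}\sum_k\int_{y_k=0}|\Psi|^2$, which is the contact interaction in the ordered sector. The constant term is $\frac12\beta\cdot A\beta=-E_{\rm G}$.

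In these coordinates $\psi_{\rm G}\propto e^{-\beta\cdot y}$. Accordingly, $\langle\,\cdot\,\rangle$ will denote the average over independent exponential variables $u_k$ with means $s_k$. We write

$$\xi=u-s,\qquad D_k=\partial/\partial u_k,\qquad m_k=\min(k,N-k).$$

The following relations are elementary, the last being an integration by parts:

$$
\frac1{m_k}\le s_k\le\min\Big(1,\frac2{m_k}\Big),\qquad \sum_ks_k\le2\ell,\qquad s_kG_{kk}=1-\frac1N,\tag{5}
$$

$$
\langle\xi_kF\rangle=s_k\langle u_kD_kF\rangle.\tag{6}
$$

We use two bilinear forms,

$$
\mathcal T(h,f)=\tfrac12\langle Dh\cdot ADf\rangle,\qquad \mathcal V(h,f)=\tfrac12\langle|\xi|_G^2\,hf\rangle,
$$

and abbreviate $\mathcal T[f]=\mathcal T(\bar f,f)$ and $\mathcal V[f]=\mathcal V(\bar f,f)$. The associated norms are

$$
\|f\|^2=\langle|f|^2\rangle,\qquad \|f\|_1^2=\|f\|^2+\mathcal T[f],\qquad \|f\|_g^2=\mathcal T[f]+|g|\mathcal V[f].
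$$

Equation (5) gives $\mathcal V[1]\le\ell$.

Hardy's inequality, applied from both ends, gives

$$\sum_k|b_k|^2/m_k^2\le8|b|_A^2.\tag{7}$$

The Poincaré inequality for independent exponential variables bounds the variance of $f$ by $4\sum_ks_k^2\langle|D_kf|^2\rangle$ [17]. Combining the two, we obtain a gap independent of $N$:

$$
\mathcal T[f]\ge\Delta\big(\|f\|^2-|\langle f\rangle|^2\big),\qquad\Delta=1/256.\tag{8}
$$

## III. Perturbative and variational methods

### A. The perturbation series

Writing $\Psi=\psi_{\rm G}f$ turns Eq. (4) into the form of $\hat T+gV$. Here $\hat T$ is the operator associated with $\mathcal T$, and $V=|u|_G^2/2$. The Rayleigh-Schrödinger coefficients are defined by $f_0=1$ and

$$
a_n=\langle Vf_{n-1}\rangle,\qquad \hat Tf_n=-Vf_{n-1}+\sum_{k=1}^na_kf_{n-k},\qquad\langle f_n\rangle=0.\tag{9}
$$

For fixed $N$ this recursion is well defined, and $E_{\rm G}+\sum_na_ng^n$ is an asymptotic series for $E$ (Appendix E). Our task is to control how its remainder depends on $n$ and $N$.

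### B. Variational minimization

The trial state of Ref. [5] contracts all spacings by one common factor. We give each spacing its own factor $\lambda_k=1+z_k$, and write a general state as

$$
\Psi(y)\propto e^{-\beta\cdot u}f(u),\qquad u=\lambda y.\tag{10}
$$

For positive $\lambda_k$ this is a unitary change of variables. Define

$$
v=s/\lambda,\qquad w=g\,v\,(Gv),\qquad \mathcal E=\tfrac12(\beta z)\cdot A(\beta z)+\tfrac g2\,v\cdot Gv.
$$

The vector $v$ lists the mean spacings in the state $f=1$. The quantity $\mathcal E$ is the energy of that state above $E_{\rm G}$ when fluctuations in the trap term are neglected. It is stationary with respect to $z$ if $A(\beta z)=2wv$.

In the tails of the cloud the $z_k$ need not be small, so we introduce a cutoff $L\ge1$. Let

$$
\tau_k=1+\ln(N/m_k),\qquad\chi_k=\min\{1,(L+1-\tau_k)_+\}.
$$

Roughly, $\tau_k$ is the distance of the $k$th atom from the center. We choose $z$ to solve

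$$
A(\beta z)=2\chi wv.\tag{11}
$$

For $L\ge\ell$ we have $\chi\equiv1$, and the cutoff has no effect.

Substituting Eq. (10) into Eq. (4) gives the bilinear form

$$
\tfrac12\big\langle(\lambda Dh-\beta zh)\cdot A(\lambda Df-\beta zf)\big\rangle+\tfrac g2\big\langle(v+\xi/\lambda)\cdot G(v+\xi/\lambda)\,hf\big\rangle.
$$

By Eq. (11), the cross term in the kinetic energy is $-\sum_k\chi_kw_ks_k\langle D_k(hf)\rangle$. The cross term in the potential energy is $\sum_k(w_k/s_k)\langle\xi_khf\rangle$. We apply Eq. (6) to the fraction $\chi_k$ of the latter and write $u_k=s_k+\xi_k$. The part containing $s_k$ then cancels the kinetic cross term. The form becomes exactly

$$
\mathcal E\langle hf\rangle+Q(h,f)+\sum_k(1-\chi_k)\frac{w_k}{s_k}\langle\xi_khf\rangle,\tag{12}
$$

where $Q(h,f)=K(h,f)+B(hf)$ and

$$
K(h,f)=\tfrac12\langle(\lambda Dh)\cdot A(\lambda Df)\rangle,
$$

$$
B(F)=\Big\langle(\chi w\xi)\cdot DF+\tfrac g2(\xi/\lambda)\cdot G(\xi/\lambda)\,F\Big\rangle.
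$$

These expressions also define $Q$ for complex $g$. The following lemma, proved in Appendix A, shows that $Q$ is close to $\mathcal T+g\mathcal V$ with an error that carries no power of $N$.

**Lemma 1.** There is a constant $0<\epsilon<1$ such that, for $|g|\le\epsilon L^{-2}$, Eq. (11) has a solution with $\max_k|z_k|\le1/4$. This solution is analytic in $g$, real for real $g$, and zero at $g=0$. Writing $\mathcal E_L(g)$ for the resulting value of $\mathcal E$, we have $|w_k|\le8|g|\tau_k$, $|\mathcal E_L|\le CN|g|$, and

$$
|Q(h,f)-\mathcal T(h,f)-g\mathcal V(h,f)|\le C|\gamma|L\,\|h\|_g\|f\|_g.\tag{13}
$$

We will decrease $\epsilon$ finitely many times without changing notation.

For real $0\le g\le\epsilon L^{-2}$, Eq. (13) makes $Q$ nonnegative. Since $w_k\ge0$ and $\xi_k\ge-s_k$, the last term of Eq. (12) is bounded below, on normalized states, by

$$
-8g\sum_{\tau_k>L}\tau_k\ge-8ge^{-L/2}\sum_k\tau_ke^{\tau_k/2}\ge-CgNe^{-L/2}.
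$$

For the trial function $f=1$ that term vanishes, and $Q(1,1)\le Cg\ell$. Therefore

$$
-CgNe^{-L/2}\le E-E_{\rm G}-\mathcal E_L(g)\le Cg\ell.\tag{14}
$$

### C. Analytic approximations to the energy

Equation (14) is accurate enough while $L$ is at most a constant times $\ell$. For larger $L$ we must include the lowest eigenvalue of $Q$. Appendices B and C prove the following.

**Lemma 2.** There are constants $R$ and $M\ge2R$ with these properties.

(i) The energy extends analytically to the disk $\mathcal D=\{\gamma:\operatorname{Re}(1/\gamma)>R\ell\}$. We write it there as $E_{\rm G}+\mathcal E_\ell(\gamma^2)+\mu(\gamma)$.

(ii) For each integer $L\ge M\ell$ there is a function $\mu_L(g)$, analytic and bounded by $C$ on the whole disk $|g|\le\epsilon L^{-2}$, such that

$$
|\mu(\gamma)-\mu_L(\gamma^2)|\le Ce^{-cL}\qquad\text{for }\gamma\in\mathcal D,\ |\gamma|^2\le\epsilon L^{-2}.\tag{15}
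$$

For integers $L\ge1$, now set

$$
h_L=\begin{cases}\mathcal E_L,&L<M\ell,\\ \mathcal E_\ell+\mu_L,&L\ge M\ell.\end{cases}
$$

In the first case $\ell\le CNe^{-\ell/2}\le CNe^{-L/(2M)}$, so the upper error in Eq. (14) is also exponentially small in $L$ relative to $N$. In both cases, then, $h_L$ is analytic and bounded by $CN$ on $|g|\le\epsilon L^{-2}$, and

$$
|E-E_{\rm G}-h_L(g)|\le CNe^{-cL}\qquad\text{for }0\le g\le\epsilon L^{-2}.\tag{16}
$$

## IV. Effects of harmonic confinement

### A. Ground state energy

Appendix D converts Eq. (16) into our main result.

**Theorem 1.** There is a constant $C$ such that, for all $N\ge2$, $n\ge1$ and $\gamma>0$,

$$
\Big|E(\gamma)-E_{\rm G}-\sum_{k=1}^{n-1}a_k\gamma^{2k}\Big|\le N\,C^n(2n)!\,\gamma^{2n}.\tag{17}
$$

In particular, $|a_n|\le NC^n(2n)!$.

The case $n=2$ shows that Eq. (3) gives the energy per atom with error $O(\gamma^4)$, however large $N\gamma^2$ may be. Taking $n=\lfloor1/(2e\sqrt C\gamma)\rfloor$ for small $\gamma$ reduces the error per atom to $e^{-c/\gamma}$.

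### B. Divergence and resummation

The factor $N$ in Eq. (17) is needed already for $a_1$. The factorial is also needed, for each individual atom number.

**Theorem 2.** For every $N\ge2$,

$$
c\le\limsup_{n\to\infty}\Big(\frac{|a_n|}{(2n)!}\Big)^{1/n}\le C,\tag{18}
$$

so the series diverges for every $\gamma>0$. The function $\mathcal B(t)=\sum_{n\ge1}a_nt^{2n}/(2n)!$ continues analytically to all points within a distance $c$ of the positive real axis, and

$$
E(\gamma)=E_{\rm G}+\frac1\gamma\int_0^\infty dt\,e^{-t/\gamma}\mathcal B(t)\qquad\text{for }0<\gamma<c/\ell.\tag{19}
$$

The lower bound is proved in Appendix E and the summability in Appendix D. For $\gamma>0$ the energy is a simple isolated eigenvalue of an analytic family of forms, and is therefore real analytic. Equation (19) thus shows that the coefficients $a_n$ determine the energy at every trap strength.

### C. The classical soliton limit

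The same construction yields the second-order coefficient for large $N$ (Appendix F) and an accurate many-body wavefunction (Appendix B).

**Theorem 3.** The second-order coefficient is

$$
a_2=-\Big[4\pi^2+24\zeta(3)+\frac{2\pi^4}{15}\Big]N+O(\ell^4).\tag{20}
$$

For $0<\gamma<c/\ell$, let $\Psi_\lambda\propto\exp(-\sum_k\lambda_k\beta_ky_k)$, with $\lambda$ given by Eq. (11) for $\chi\equiv1$. The squared overlap of this normalized state with the exact relative ground state is at least $1-C\gamma^2\ell$.

Together with Theorem 1, this gives

$$
\frac{E(\gamma)}N=\frac{E_{\rm G}+a_1\gamma^2}{N}-\Big[4\pi^2+24\zeta(3)+\frac{2\pi^4}{15}\Big]\gamma^4+O\Big(\gamma^6+\frac{\gamma^4\ell^4}N\Big),\tag{21}
$$

uniformly in $N$ and $\gamma$. The bracket is approximately $81.32$. The one-parameter state of Ref. [5] gives $-a_1^2/(NE_{\rm G})\to2\pi^4/3\approx64.94$ in its place, and so misses about a fifth of the second-order energy.

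A mean-field value of this coefficient is implicit in the mode amplitudes of Ref. [6]. Equation (20) concerns the true $N$-body coefficient and includes an error bound.

## V. Conclusions

We have extended the first-order energy correction of Ref. [5] in three ways. First, the expansion holds to every order with a remainder per atom that is independent of $N$, and optimal truncation is exponentially accurate. Second, the series diverges at the rate $(2n)!$ for every atom number, yet is Borel summable to the exact energy. Third, we have evaluated the extensive part of the second-order term in closed form.

We have not computed the constants $c$ and $C$, or the exact value of the limit superior in Eq. (18). Theorem 1 holds for all $\gamma$, but our proof of Eq. (19) covers a range that shrinks as $1/\ln N$. We do not know whether that logarithm can be removed.

## Appendix A: The scale factors

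Write $\nabla z_k=z_k-z_{k-1}$ and define

$$[z]=\max_k|z_k|+\max_{k\ge2}m_k|\nabla z_k|.$$

The product rule $\nabla(zb)_k=z_{k-1}\nabla b_k+b_k\nabla z_k$, with $z_0=z_1$ and $z_N=z_{N-1}$, and Eq. (7) give the first inequality below. The second follows by duality.

$$
|zb|_A\le4[z]\,|b|_A,\qquad|zb|_G\le4[z]\,|b|_G.\tag{A1}
$$

Since $|\nabla(1/s)_k|\le1$, we have $|\nabla s_k|\le s_ks_{k-1}$ and $s_{k-1}\le2s_k$. The explicit form of $G$ gives

$$
\nabla(Gb)_k=\frac1N\Big[\sum_{l\ge k}(N-l)b_l-\sum_{l<k}l\,b_l\Big],\tag{A2}
$$

$$
(Gs)_k=\frac{N-1}N\Big[(N-k)\sum_{l=N-k}^{N-1}\frac1l+k\sum_{l=k+1}^{N-1}\frac1l\Big].\tag{A3}
$$

For $k\le N/2$ the two terms in the last bracket are at most $k$ and $k\ln(N/k)$. By symmetry, $(Gs)_k\le m_k\tau_k$ for all $k$.

Suppose $\max_k|z_k|\le1/2$. Then $|v_k|\le2s_k$, and hence

$$
|(Gv)_k|\le2m_k\tau_k,\qquad|\nabla(Gv)_k|\le4\tau_k,\qquad|w_k|\le8|g|\tau_k.\tag{A4}
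$$

Equation (11) reads $z=\Phi(z)$, where $\Phi(z)=4s\,G(\chi wv)$. On the support of $\chi$ we have $\tau_k\le L+1$, and the sum of $1/m_k$ over this support is at most $CL$. Thus

$$\sum_k|\chi_kw_kv_k|\le C|g|L^2.$$

By Eq. (A2), this also bounds every increment of $G(\chi wv)$. That vector vanishes at $k=0$ and $k=N$, so its $k$th component is at most $C|g|L^2m_k$. Multiplying by $4s_k$ and using the bounds on $s$ gives

$$[\Phi(z)]\le C|g|L^2.$$

The map $\Phi$ is analytic on the polydisk $\max|z_k|\le1/2$. For small $\epsilon$, Cauchy's estimate therefore makes it a contraction of the polydisk $\max|z_k|\le1/4$ into itself. Iteration from $z=0$ yields a fixed point that is analytic in $g$ and real for real $g$. It satisfies

$$[\lambda-1]+[1/\lambda-1]\le C|g|L^2.$$

It follows that $m_k|\nabla v_k|\le Cs_k$, and then, by Eq. (A4), that $m_k|\nabla w_k|\le C|g|\tau_k$. Since $m_k|\nabla\chi_k|\le2$, we obtain $[\chi w]\le C|g|L$.

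Equation (A1) and the Cauchy-Schwarz inequality now give

$$
|K(h,f)-\mathcal T(h,f)|\le C|g|L^2\sqrt{\mathcal T[h]\mathcal T[f]},\tag{A5}
$$

$$
\begin{aligned}|B(hf)-g\mathcal V(h,f)|\le{}&C|g|L\big(\sqrt{\mathcal T[h]\mathcal V[f]}+\sqrt{\mathcal V[h]\mathcal T[f]}\big)\\&+C|g|^2L^2\sqrt{\mathcal V[h]\mathcal V[f]}.\end{aligned}\tag{A6}
$$

These imply Eq. (13), because $|\gamma|L\le1$. Finally, Eq. (11) gives

$$\mathcal E_L=\tfrac12\sum_kw_k(1+\chi_kz_k/\lambda_k),$$

so $|\mathcal E_L|\le8|g|\sum_k\tau_k\le CN|g|$. This proves Lemma 1.

## Appendix B: Complex trap frequencies

In this appendix and the next, $Q$ is constructed with cutoff $\ell$. Then $\chi\equiv1$ and the last term of Eq. (12) is absent. The domain of $Q$ consists of the functions with $\|f\|_1^2+\mathcal V[f]<\infty$, and does not depend on $\gamma$.

For $\gamma\in\mathcal D$, put $\varphi=\arg\gamma$ and $\kappa=\cos\varphi$. The definition of $\mathcal D$ says that $\kappa>R\ell|\gamma|$. In particular, Lemma 1 applies if $R^{-2}\le\epsilon$. We have

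$$\operatorname{Re}\,e^{-i\varphi}(\mathcal T[f]+g\mathcal V[f])=\kappa\|f\|_g^2,$$

so for large $R$ Eq. (13) gives

$$
\operatorname{Re}\,e^{-i\varphi}Q(\bar f,f)\ge\tfrac\kappa2\|f\|_g^2,\qquad|Q(h,f)|\le C\|h\|_g\|f\|_g.\tag{B1}
$$

We seek an eigenfunction $f=1+f^\perp$ with $\langle f^\perp\rangle=0$. Let $|\mu|\le\kappa\Delta/4$. By Eqs. (8) and (B1), the form $e^{-i\varphi}[Q(h,f)-\mu\langle hf\rangle]$ is coercive, with constant $\kappa/4$, on functions of mean zero. The Lax-Milgram theorem gives a unique $f^\perp$ such that

$$
Q(h,f^\perp)-\mu\langle hf^\perp\rangle=-Q(h,1)\qquad\text{whenever }\langle h\rangle=0.
$$

It is analytic in $(\mu,\gamma)$. Since $\|1\|_g^2\le|g|\ell$, it obeys

$$
\|f^\perp\|_1\le C\|f^\perp\|_g\le C|\gamma|\sqrt\ell/\kappa\le C/R.\tag{B2}
$$

The remaining eigenvalue equation, obtained from $h=1$, is $\mu=Q(1,1+f^\perp)$. Its right side is bounded by $C|g|\ell/\kappa\le C\kappa/R^2$, which is less than $\kappa\Delta/8$ for large $R$. By Rouché's theorem there is exactly one root $\mu(\gamma)$ in the disk. The root is simple, and hence analytic in $\gamma$. We call the corresponding eigenfunction $f_\gamma$.

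For real $\gamma$, Eqs. (8) and (B1) show that the second min-max value of $Q$ is at least $\Delta/2$. Thus $\mu(\gamma)$ is its lowest eigenvalue, and Eq. (12) proves Lemma 2(i). Equation (B2) with $\kappa=1$ proves the overlap statement in Theorem 3.

## Appendix C: Truncating the diameter of the cloud

### 1. A bound on the fluctuations

Let $d=\sum_ku_k$, and note that $|Dd|_A^2=2$. We claim that, for $L\ge1$,

$$
\mathcal V[f]\le CL^2\|f\|_1^2\qquad\text{if }f=0\text{ for }d>3L.\tag{C1}
$$

Applying Eq. (6) to $2\mathcal V[f]=\sum_k\langle\xi_k(G\xi)_k|f|^2\rangle$ gives

$$
2\mathcal V[f]=\sum_ks_kG_{kk}\langle u_k|f|^2\rangle+\langle b\cdot D|f|^2\rangle,\qquad b_k=u_ks_k(G\xi)_k.
$$

The $k$th unit vector has $G$-norm $\sqrt{G_{kk}}$, and therefore $|(G\xi)_k|\le\sqrt{G_{kk}}\,|\xi|_G$. The triangle inequality and Eq. (5) yield

$$
|b|_G\le\sum_ku_ks_kG_{kk}|\xi|_G\le d\,|\xi|_G.
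$$

Hence $2\mathcal V[f]\le3L\|f\|^2+12L\sqrt{\mathcal V[f]\mathcal T[f]}$, which implies Eq. (C1).

### 2. The truncated eigenvalue

Let $L\ge8\ell$ and $|g|\le\epsilon L^{-2}$. Choose $\theta(d)$ equal to one for $d\le2L$, zero for $d\ge3L$, and linear in between. On functions with $\|f\|_1<\infty$, define

$$Q_L(h,f)=K(h,f)+B(\theta^2hf).$$

We apply Eqs. (A5) and (A6) with cutoff $\ell$, and Eq. (C1) to $\theta h$ and $\theta f$. The result is

$$
|Q_L(h,f)-\mathcal T(h,f)|\le C|g|L^2\|h\|_1\|f\|_1.\tag{C2}
$$

The construction of Appendix B now applies with $\|\cdot\|_1$ in place of $\|\cdot\|_g$ and with no phase rotation. Since $\mathcal T(h,1)=0$, it gives an eigenvalue $\mu_L(g)$ and an eigenfunction $f_L$. Both are analytic on the whole disk, and

$$|\mu_L|+\|f_L-1\|_1\le C\epsilon.$$

### 3. Exponential decay

Put $\omega=e^{\alpha\min(d,L)}$ and $F=\omega f_L$, with $0<\alpha\le1/8$. We test the eigenvalue equation with $\omega^2\bar f_L$.

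The $B$ term depends only on the product $|F|^2$. The $K$ term differs from $K(\bar F,F)$ by at most $C\alpha\|F\|_1^2$. Equation (C2) therefore gives

$$\mathcal T[F]\le C(\epsilon+\alpha)\|F\|_1^2.$$

Fix $\alpha$ and $\epsilon$ so small that this implies $\mathcal T[F]\le\frac\Delta2\|F\|^2$. By Eqs. (8) and (5),

$$
\|F\|^2\le2|\langle F\rangle|^2\le2\|f_L\|^2\prod_k(1-2\alpha s_k)^{-1}\le Ce^{8\alpha\ell}.
$$

As $\omega=e^{\alpha L}$ for $d\ge L$, and $L\ge8\ell$, we conclude that

$$
\big\langle\mathbf 1_{d\ge L}\big(|f_L|^2+|Df_L|_A^2\big)\big\rangle\le Ce^{-\alpha L}.\tag{C3}
$$

### 4. Comparison of the eigenvalues

Let $\gamma\in\mathcal D$. Choose $\eta(d)$ equal to one for $d\le L$, zero for $d\ge2L$, and linear in between. We test the equation for $f_\gamma$ with $\eta f_L$ and the equation for $f_L$ with $\eta f_\gamma$, and subtract.

The forms are symmetric, and the $B$ terms cancel because $\theta=1$ on the support of $\eta$. This leaves

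$$
(\mu-\mu_L)\langle\eta f_\gamma f_L\rangle=\tfrac12\big\langle(\lambda D\eta)\cdot A\lambda(f_LDf_\gamma-f_\gamma Df_L)\big\rangle.
$$

By Eqs. (B2) and (C3), the right side is at most $Ce^{-\alpha L/2}$. The average on the left differs from one by at most $C(R^{-1}+\epsilon+e^{-\alpha L/2})$. This is below $1/2$ if $\epsilon$ is small, $R$ is large, and $L\ge M\ell$ with $M$ large. Lemma 2(ii) follows.

## Appendix D: Remainder bounds and Borel summation

We use the two-constants theorem [18] in the following form. Suppose an analytic function on the unit disk is bounded by one, and by $\delta\le1$ on a fixed segment. Then it is bounded by $\delta^\vartheta$ on $|z|\le1/2$, where $\vartheta>0$ depends only on the segment.

Put $\rho_j=\epsilon(j+1)^{-2}$, $t_0=h_1$, and $t_j=h_{j+1}-h_j$ for $j\ge1$. Each $t_j$ is bounded by $CN$ on $|g|\le\rho_j$. By Eq. (16), it is bounded by $CNe^{-cj}$ on $[0,\rho_j]$. Hence, with a smaller $c$,

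$$
|t_j(g)|\le CNe^{-cj}\qquad\text{for }|g|\le\rho_j/2.\tag{D1}
$$

Its Taylor coefficients therefore satisfy $|t_{j,m}|\le CNe^{-cj}(2/\rho_j)^m$. Define $\tilde a_m=\sum_jt_{j,m}$. The elementary bound

$$\sum_je^{-cj}(j+1)^{2m}\le C^m(2m)!\qquad(m\ge1)$$

gives $|\tilde a_m|\le NC^m(2m)!$. Also $\tilde a_0=0$, since every $h_L$ vanishes at $g=0$.

For $0<|g|\le\rho_0/4$, let $L$ be the first index with $4|g|>\rho_L$. Then $h_L=\sum_{j<L}t_j$. The difference $E-E_{\rm G}-\sum_{m<n}\tilde a_mg^m$ consists of three kinds of term.

1. For $j<L$, the Taylor remainder of $t_j$ is at most $CNe^{-cj}(4|g|/\rho_j)^n$.
2. For $j\ge L$, the polynomial $\sum_{m<n}t_{j,m}g^m$ obeys the same bound, because $4|g|/\rho_j>1$.
3. For real $g>0$, Eq. (16) bounds $E-E_{\rm G}-h_L$ by $CNe^{-cL}\le CNe^{-cL}(4|g|/\rho_L)^n$.

Summing over $j$ gives Eq. (17) with $\tilde a_m$ in place of $a_m$. Asymptotic coefficients are unique, so $\tilde a_m=a_m$.

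For $g>\rho_0/4$, Eq. (17) follows, with a larger $C$, from the coefficient bounds and the variational inequality $0\le E-E_{\rm G}\le a_1g$. This proves Theorem 1.

Now let $\operatorname{Re}(1/\gamma)>R'\ell$, with $R'\ge R$ a sufficiently large constant. The index $L$ chosen above is then at least $M\ell$, so Eq. (15) supplies the third estimate. Consequently Eq. (17) holds throughout this complex disk, with $|\gamma|$ on the right.

The Nevanlinna-Sokal theorem [19] states the following. Let $\phi$ be analytic in a disk $\operatorname{Re}(1/\gamma)>r$, and suppose that there

$$\Big|\phi-\sum_{k<m}\phi_k\gamma^k\Big|\le C_0\sigma^mm!\,|\gamma|^m\qquad\text{for all }m.$$

Then $\sum_k\phi_kt^k/k!$ continues analytically to all points within $1/\sigma$ of the positive axis, and its Laplace integral equals $\phi$ in the disk.

Our estimate provides the hypothesis for even $m$. It also covers odd $m$, since the odd coefficients vanish and $|\gamma|\le1$. The value of $\sigma$ is independent of $N$. This proves Eq. (19) and the analyticity statement in Theorem 2.

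## Appendix E: Growth of the coefficients

### 1. Existence of the series

Fix $N$. Suppose that $\hat Tf=h$ and $e^{\alpha d}h$ is square integrable, with $\alpha$ small. The weighted argument of Appendix C 3, with $L\to\infty$, gives $\|e^{\alpha d}f\|_1<\infty$. Multiplication by $V$ costs an arbitrarily small decrease in $\alpha$. All the $f_n$ in Eq. (9) therefore exist and decay exponentially.

The sum $\sum_{k\le n}f_kg^k$ solves the eigenvalue equation up to $O(g^{n+1})$. The second min-max value of $\hat T+gV$ is at least $\Delta$. Hence the series is asymptotic to the lowest eigenvalue.

### 2. The lower bound in Eq. (18)

Suppose that $|a_m|\le\Lambda\sigma^m(2m)!$ for all $m$, where $\Lambda$ may depend on $N$ and $\sigma$. We show that $\sigma$ cannot be smaller than an absolute constant.

The formal series $\sum_kf_kg^k$ is annihilated by $\hat T+gV-\sum_ka_kg^k$. The quadratic form of this operator thus takes the same value on $\sum_{k<m}f_kg^k$ as on $\sum_{k\ge m}f_kg^k$. Comparing coefficients of $g^{2m}$ gives the familiar Hylleraas-Wigner identity

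$$
\mathcal T[f_m]=-\sum_{j,k<m}a_{2m-j-k}\langle f_jf_k\rangle.
$$

Using Eq. (8) and $(2p+2q)!\le4^{p+q}(2p)!(2q)!$, we find

$$
\|f_m\|_1\le C\sqrt\Lambda\sum_{p=1}^m(4\sigma)^p(2p)!\,\|f_{m-p}\|_1.
$$

Set $\rho=1/(32\sigma n^2)$. Then $\sum_{p=1}^n(4\sigma\rho)^p(2p)!\le n^{-2}$, so for all sufficiently large $n$,

$$
\sum_{m=0}^n\|f_m\|_1\rho^m\le2,\qquad\sum_{m=1}^n|a_m|\rho^m\le1.\tag{E1}
$$

Let $F=\sum_{m<n}f_mg^m$ and $P=\sum_{1\le m<n}a_mg^m$. The residual $(\hat T+gV-P)F$ contains only powers $g^m$ with $m\ge n$. Its one term involving $V$ is $g^nVf_{n-1}$, which we eliminate using Eq. (9). By Eq. (E1), for $|g|\le\rho/2$ the residual is at most $C2^{-n}$ in the norm dual to $\|\cdot\|_1$.

Fix $\nu\ge1$, and put

$$r=n/\nu,\qquad\omega=\exp\big[\nu\min\{(d-r)_+,r\}\big].$$

Duality of the norms gives $V\ge d^2/4$. For $\rho/4\le g\le\rho/2$ and $d>r$, it follows that $gV\ge1/(512\sigma\nu^2)$. Assume that $\sigma$ is so small that this is at least $\nu^2+2$.

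We test the residual with $\omega^2F$. Since $|P|\le1$ and $\frac12|D\ln\omega|_A^2\le\nu^2\mathbf 1_{d>r}$, we obtain

$$
\|\omega F\|_1^2-2\|F\|^2\le C\nu\,2^{-n}e^n\|\omega F\|_1.
$$

As $\omega=e^n$ for $d>2r$, this implies $\|\mathbf 1_{d>2r}F\|\le C\nu2^{-n}$.

Now consider the polynomial $\langle\mathbf 1_{d>2r}F\rangle/\|\mathbf 1_{d>2r}\|$ in $g$. It is bounded by $2$ on $|g|\le\rho$ and by $C\nu2^{-n}$ on $[\rho/4,\rho/2]$. At $g=0$ it equals $\|\mathbf 1_{d>2r}\|$, which is at least $e^{-r}$ because $d\ge u_1$ and $s_1=1$. The two-constants theorem gives

$$
e^{-n/\nu}\le C\nu\,2^{-\vartheta n},
$$

with an absolute constant $0<\vartheta\le1$. For $\nu=2/\vartheta$ this fails at large $n$. Hence $\sigma>1/[512\nu^2(\nu^2+2)]$, which is the required bound.

## Appendix F: The second-order coefficient

Let $L_0=\lceil M\ell\rceil$. By Appendix D, $a_2$ is the $g^2$ coefficient of $\mathcal E_\ell+\mu_{L_0}$ plus $\sum_{j\ge L_0}t_{j,2}$.

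Cauchy's estimate bounds the contribution of $\mu_{L_0}$ by $C\ell^4$. For $j\ge L_0$ we have $t_j=\mu_{j+1}-\mu_j$, so by Eq. (15) the bound (D1) holds without the factor $N$. The sum is therefore $O(1)$.

Put $J=s^2(Gs)$. Equation (11) gives

$$\beta z=2gGJ+O(g^2),\qquad v=s-2s^2\beta z+O(g^2).$$

Substituting into $\mathcal E$, we find

$$
a_2=-2J\cdot GJ+O(\ell^4).\tag{F1}
$$

For $0<q<1$, let $p=1-q$ and define

$$
S=-q\ln q-p\ln p,\qquad \mathcal J(q)=\frac S{q^2p^2},\qquad I(q)=\int_{1/2}^qdq'\,\mathcal J(q').
$$

Equation (A3) gives $(Gs)_k=NS(k/N)+O(1)$, and so $J_k=N^{-1}\mathcal J(k/N)+O(m_k^{-2})$.

The quantity $J\cdot GJ$ is the sum of the squared deviations of the partial sums $\sum_{k<i}J_k$, $1\le i\le N$, from their mean. By the symmetry $J_k=J_{N-k}$ and the midpoint rule, the $i$th deviation is

$$I\big((i-\tfrac12)/N\big)+O(\ell/m),\qquad m=\min(i,N+1-i).$$

At these points $|I|\le C\ell^2$. Summing the squares gives

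$$
J\cdot GJ=N\int_0^1dq\,I^2+O(\ell^4).\tag{F2}
$$

To evaluate the integral, let $Y(q)=-\operatorname{Li}_2(-q/p)$, so that $Y'(q)=-\ln p/(qp)$. Differentiation verifies that

$$\int_0^qdq'\,q'\mathcal J(q')=S/p+Y(q).$$

Since $I$ has mean zero, we can write $\int I^2$ as a double integral and then integrate by parts:

$$
\int_0^1dq\,I^2=2\int_0^1dq\,p\mathcal J\Big[\frac Sp+Y(q)\Big]=2\int_0^1dq\,\Big[\frac{S^2}{q^2p^2}+\frac SqY'(q)+Y(p)Y'(q)\Big].
$$

The standard integrals

$$\int_0^1dq\,\frac{\ln^2q}{p^2}=2\zeta(2),\qquad\int_0^1dq\,\frac{\ln q\ln p}{qp}=2\zeta(3)$$

show that the first two terms in the last bracket integrate to $4\zeta(2)+4\zeta(3)$ and $2\zeta(2)+2\zeta(3)$. For the third, we substitute $x=q/p$ and use Parseval's formula for the Mellin transform:

$$
-\int_0^\infty\frac{dx}x\operatorname{Li}_2(-1/x)\ln(1+x)=-\frac1{2\pi i}\int_{\operatorname{Re}t=-1/2}\frac{\pi^2\,dt}{t^3\sin^2\pi t}=3\zeta(4).
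$$

The last step sums the residues at the negative integers. Thus $\int_0^1dq\,I^2=12\zeta(2)+12\zeta(3)+6\zeta(4)$, and Eqs. (F1) and (F2) give Eq. (20).
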